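# Sharp minimax deconvolution when the density is at least as smooth as the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study density deconvolution when the characteristic functions of the unknown density and of the noise decay like $e^{-\alpha|t|^r}$ and $e^{-\beta|t|^s}$. Butucea and Tsybakov solved the case $r<s$. We find the pointwise and $L^2$ minimax rates for all $r\ge s$, with exact constants except for pointwise loss at $r=s$. For $r>s>1$, the pointwise risk of the classical sinc estimator is four times the optimum. We also determine the price of pointwise adaptation for $s>1$, answering a question of Butucea and Comte. The proofs combine the boundary-layer analysis of van Es and Uh with Szegő's extremal problem.

## 1. The problem and previous results

We observe $Y_i=X_i+\xi_i$, $i=1,\dots,n$. All $X_i$ and $\xi_i$ are independent. The $X_i$ have unknown density $f$, and the $\xi_i$ have known density $k$. Write $\hat h(t)=\int e^{itx}h(x)\,dx$, $\phi=\hat k$ and $g=f*k$.

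For $\alpha,r,L>0$ and $\nu\ge0$, put
$$a(t)=(1+t^2)^{\nu/2}e^{\alpha|t|^r},\qquad \|h\|_a^2=\frac1{2\pi}\int|\hat h|^2a^2,\qquad \mathcal A=\{\text{densities } f:\|f\|_a^2\le L\}.$$
This class is convex and translation invariant. Its members are continuous and uniformly bounded. The minimax risks over all estimators are
$$R_n=\inf_{\tilde\theta}\sup_{f\in\mathcal A}E_f(\tilde\theta-f(0))^2,\qquad R_n^{(2)}=\inf_{\tilde f}\sup_{f\in\mathcal A}E_f\|\tilde f-f\|_2^2 .$$

When $|\phi(t)|$ decays like $e^{-\beta|t|^s}$, the best results I know are these.

- Butucea and Tsybakov [2] found both risks, with exact constants, for $r<s\le2$. They proved upper bounds for the sinc estimator for all $r,s$, and deferred the case of dominating variance.
- Lacour [3] made the upper rates explicit. She noted that matching lower bounds were known only for $r<s$ and for $r=s=1$, the latter due to Tsybakov [4].
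- Butucea and Comte [5] obtained the pointwise rate, without constants, for $r\ge s$ and $s\le1$. In that range they also showed that adaptation forces a logarithmic loss. For $r>s>1$ they report optimality only within a logarithmic factor, and they state that the adaptation problem for $r\ge s$, $1<s<2$ "is still open".

The lower bounds of Pensky [6] concern Sobolev classes. Kim and Sen [7] recently obtained the leading polynomial exponent for related classes of Gaussian mixtures.

Thus, to my knowledge, even for Gaussian noise the exact rate over $\mathcal A$ was unknown for every $r\ge2$.

## 2. Results

**Assumption (N).** The function $\phi$ has no zeros and is $C^2$ for large $t$. Let $\omega$ be its continuous argument. There are $c_0,\beta,s,M>0$ and $\gamma\in\mathbb R$ such that, as $t\to+\infty$,
$$|\phi(t)|\sim c_0t^\gamma e^{-\beta t^s},\qquad |\phi'(t)|+|\phi''(t)|\le t^M|\phi(t)|,\qquad \omega''(t)=o(t^{2s-2}).$$

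We assume (N) throughout. The last condition is automatic for symmetric noise. The assumption covers Gaussian noise, all other stable laws, and the logistic, Student and log-chi-square laws.

Let $P(z)=1/(\pi(1+z^2))$, and define the geometric mean $\mathsf G(w)=\exp\int P\log w$. For a frequency $T$, put $\ell=\ell(T)=\beta sT^{s-1}$ and
$$U(T)=\frac1{2\pi\ell|\phi(T)|^2},\qquad V(T)=G\,U(T),\qquad
G=\begin{cases}\sup_{f\in\mathcal A}g(0),&s<1,\\[2pt] \sup_{f\in\mathcal A}\mathsf G\big(g(\beta\,\cdot)\big),&s=1,\\[2pt] 1/(4\pi\ell),&s>1.\end{cases}$$
Let $T_n$ solve $2\alpha T^r+2\beta T^s=\log n$, and set $\kappa=\alpha/(\alpha+\beta)$. The *sinc estimator* of $f(0)$ is $(2\pi)^{-1}\int_{-T}^T\phi_n/\phi$, where $\phi_n$ is the empirical characteristic function.

**Theorem 1 (pointwise risk).**

(a) If $r>s$, then $R_n\sim V(T_n)/n$.

(b) If $r=s$, then $R_n\asymp\Gamma_n:=n^{-\kappa}(\log n)^{\zeta/s}$, where
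$$\zeta=1-s-\kappa\{(s-1)_++2\gamma\}-2\nu(1-\kappa).$$

(c) If $r>s>1$, the maximal risk of the sinc estimator, minimized over deterministic $T$, is $(4+o(1))R_n$.

**Theorem 2 (integrated risk).** If $r>s$, then $R_n^{(2)}\sim U(T_n)/n$. If $r=s$, then
$$R_n^{(2)}\sim\left(\frac{\alpha\,T_n^{1-s-2\gamma}}{2\pi\beta s\,c_0^2(\alpha+2\beta)\,n}\right)^{\kappa}\left(\frac{L\,T_n^{-2\nu}}{1-\kappa}\right)^{1-\kappa}.$$

**Theorem 3 (adaptation).** Let $s>1$. Put $R_n^*=4\beta T_n^sR_n$ if $r>s$, and $R_n^*=(\log n)^\kappa R_n$ if $r=s$.

(a) For each $\varepsilon>0$ there is an estimator of $f(0)$, depending only on $k$ and $\varepsilon$, with the following property. On every class $\mathcal A$, its maximal risk is at most $(1+\varepsilon+o(1))R_n^*$ if $r>s$, and is $O(R_n^*)$ if $r=s$.

(b) Fix $\mathcal A$ with $r\ge s$, and fix $0\le\eta<1$. Suppose that on some class $\mathcal A'$ of the same type an estimator has maximal risk at most
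$$n^{-1}\exp\{(2\beta\eta+o(1))T_n^s\}.$$
Then its maximal risk on $\mathcal A$ is at least $(1-\eta-o(1))R_n^*$ if $r>s$, and at least a constant times $R_n^*$ if $r=s$.

By Theorem 1, the hypothesis of (b) holds for any estimator that is within a power of $\log n$ of minimax on a smoother class. It holds with $\eta=0$ if $r'>r$, and with some $\eta<1$ if $r'=r$ and $\alpha'>\alpha$. So the loss in (a) is unavoidable, and for $r>s$ so is its constant.

For example, standard Gaussian noise and $\nu=0$ give
$$R_n\asymp n^{-\kappa}(\log n)^{-(1+\kappa)/2}\quad(r=2),\qquad R_n\sim\frac{e^{T_n^2}}{8\pi^2T_n^2\,n}\quad(r>2).$$

**The idea.** Van Es and Uh [1] observed that the sinc estimator is driven by a layer of frequencies of width $1/\ell$ below $T$. Its summands are therefore a fast oscillation times the envelope $1/(1+iY/\ell)$, and the phase of the oscillation averages out. Their three limiting variances, for $s<1$, $s=1$ and $s>1$, are all asymptotic to
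$$n^{-1}U(T)\int P(z)g(\ell z)\,dz .$$

When $r>s$, frequencies just above $T$ carry almost no signal and can serve as control variates. Using them adds an analytic function to the envelope. The best such function replaces the arithmetic mean above by the geometric mean, and the dual extremal problem gives the matching lower bound. For $s>1$, the least favourable densities we construct spread over the growing scale $\ell$.

## 3. Tools

Positive constants $c,C$ may depend on fixed parameters, including $\varepsilon$ and $\delta$, but not on $n$ or $T$. Put $m=\omega'(T)$, so that $|m|\le T^M$ for large $T$.

Fix an even Schwartz probability density $K$ with $K(0)>0$ and $\operatorname{supp}\hat K\subset[-1,1]$. Let $K_\delta=\delta^{-1}K(\cdot/\delta)$ and $P_\delta=P*K_\delta$.

A lower bound of the form $cP$ survives, with a smaller constant, convolution with any tight family of probability laws. Hence $cP\le P_\delta\le1/\pi$ uniformly for $\delta\le1$. By dominated convergence,
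$$\mathsf G(P_\delta)\to\mathsf G(P)=1/(4\pi)\qquad(\delta\to0).\tag{1}$$
For fixed $\delta$, we have $\|D^{-1}P_\delta(\cdot/D)\|_a\to0$ as $D\to\infty$. We can therefore fix a density $p\ge cP$ with $\|p\|_a\le\sqrt L/2$.

We use the van Trees inequality [8] in the following form. Consider a regular one-parameter model with Fisher information at most $I$ per observation, and a prior with Fisher information $J$. For an affine target of slope $d$, the Bayes quadratic risk is at least $d^2/(nI+J)$.

The next two lemmas adapt the boundary layer and the phase averaging of [1].

**Lemma 1.** Define
$$\rho_T(u)=\frac{\phi(T)e^{ium/\ell}}{\phi(T+u/\ell)}\,\mathbf 1_{[-T\ell,0]}(u).$$
As $T\to\infty$, $\rho_T(u)\to e^u$ for each $u\le0$. Moreover $|\rho_T(u)|\le Ce^{-c|u|}$.

*Proof.* The limit follows from (N) by Taylor expansion of $t^s$ and $\omega(t)$ at $T$.

For the bound, note that $|\phi(t)|\asymp(1+t)^\gamma e^{-\beta t^s}$ on $[0,\infty)$. Let $t=T+u/\ell\in[0,T]$. The inequality $1-(1-x)^s\ge\min(s,1)x$ on $[0,1]$ gives
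$$\beta(T^s-t^s)\ge\min(1,1/s)|u|.$$
The ratio of the polynomial factors is bounded if $t\ge T/2$. Otherwise it is at most $CT^{|\gamma|}$, which is absorbed because $|u|\ge\beta sT^s/2$. ∎

**Lemma 2.** Suppose $q_j\to q$ in $L^2(dz/P)$, $w_j\to w$ pointwise, $w_j\ge cP$, and $N_j\to\infty$. Then, for any real $\chi_j$,
$$\int\frac{\big(\operatorname{Re}[e^{i(\chi_j-N_jz)}q_j(z)]\big)^2}{w_j(z)}\,dz\to\frac12\int\frac{|q|^2}w .$$

*Proof.* We have $q_j^2/w_j\to q^2/w$ in $L^1$. Apply the identity $2(\operatorname{Re}x)^2=|x|^2+\operatorname{Re}(x^2)$ and the Riemann–Lebesgue lemma. ∎

Let $\mathcal H$ consist of the functions $Q(z)=\int_0^\infty b(u)e^{iuz}du$ with complex $b\in C_c^\infty(0,\infty)$. By the Paley–Wiener theorem, $\mathcal H$ is dense in the Hardy space $H^2$ of the upper half-plane. The next lemma is a form of Szegő's theorem.

**Lemma 3.** Let $w$ be continuous with $cP\le w\le C$.

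(a) For every $\varepsilon>0$ there is $Q\in\mathcal H$ with $Q(i)=1$ and $\int|Q|^2/w\le(1+\varepsilon)4\pi/\mathsf G(w)$.

(b) If $\inf w>0$, there is $H\in(1+iz)^{-1}+H^2$ with $|H|^2=\pi\mathsf G(w)P/w$ almost everywhere on $\mathbb R$.

*Proof.* Let $\Omega$ be the outer function with $|\Omega|^2=w$ on $\mathbb R$ [9, Ch. II]. It is bounded and analytic in the upper half-plane, and $|\Omega(i)|^2=\mathsf G(w)$. If $\inf w>0$, then $1/\Omega$ is bounded too.

For (b), take $H(z)=\Omega(i)/\{\Omega(z)(1+iz)\}$. The pole at $i$ cancels in $H-(1+iz)^{-1}$. This difference is $O(1/(1+|z|))$, so it lies in $H^2$.

For (a), let $Q_0(z)=2\Omega(z)/\{\Omega(i)(1-iz)\}$. Then $Q_0(i)=1$ and $\int|Q_0|^2/w=4\pi/\mathsf G(w)$. Put $Q_\delta=Q_0e^{i\delta z}/(1-i\delta z)$. We have $|Q_\delta|\le|Q_0|$ on $\mathbb R$, and $Q_\delta(i)\to1$ as $\delta\to0$.

The function $b$ representing $Q_\delta$ belongs to $W^{1,2}(\mathbb R)$ and vanishes on $(-\infty,\delta)$. Approximate it in $W^{1,2}$ by elements of $C_c^\infty(0,\infty)$. The corresponding functions converge to $Q_\delta$ at $i$ and in $L^2(dz/P)$, hence in $L^2(dz/w)$. Finally, normalize at $i$. ∎

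## 4. An estimator and a matching perturbation

For bounded integrable $b$ supported in $[0,\infty)$, define
$$H_T(z)=\int(\rho_T+b)(u)e^{iuz}du,\qquad \psi_T(y)=\frac1\pi\operatorname{Re}\left[\frac{e^{iTy}}{\ell\phi(T)}H_T\Big(\frac{y-m}\ell\Big)\right].$$
Our estimator is $\tilde\theta_T=n^{-1}\sum_i\psi_T(Y_i)$. The substitution $t=T+u/\ell$ gives
$$\tilde\theta_T=\frac1{2\pi}\int_{-T}^T\frac{\phi_n}{\phi}+\frac1\pi\operatorname{Re}\int_T^\infty b(\ell(t-T))\,e^{-i(t-T)m}\,\frac{\phi_n(t)}{\phi(T)}\,dt .\tag{2}$$
The choice $b=0$ is the sinc estimator. Put $B(T)=T^{1-r}a(T)^{-2}$.

**Proposition 4.** For every $\varepsilon>0$ one can choose $b$ so that, for all large $T$ and all $f\in\mathcal A$,
$$(E_f\tilde\theta_T-f(0))^2\le CB(T),\qquad E_f\psi_T(Y)^2\le(1+\varepsilon)V(T).$$
If $s>1$, then $b$ depends only on $\varepsilon$, the second bound holds uniformly over all densities $f$, and $\|\psi_T\|_\infty^2\le CV(T)$.

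*Proof.* We have $|\phi(t)|\le C|\phi(T)|$ for $t\ge T$. By (2), the absolute bias is thus at most $C\int_T^\infty|\hat f|$. By Cauchy–Schwarz, its square is at most $C\int_T^\infty a^{-2}\le CB(T)$.

Next, $|\hat g|\le|\phi|$ gives
$$\Big|E_f\,e^{2iTY}H_T^2\Big(\frac{Y-m}\ell\Big)\Big|\le\iint|\rho_T+b|(u)\,|\rho_T+b|(u')\,\Big|\phi\Big(2T+\frac{u+u'}\ell\Big)\Big|\,du\,du' .$$
Where $u,u'\ge-T\ell/2$, the argument of $\phi$ is at least $T$. The remaining region contributes $O(e^{-cT^s})$ by Lemma 1. Hence, uniformly in $f$,
$$E_f\psi_T^2=\frac{U(T)}{\pi\ell}\left\{E_f\Big|H_T\Big(\frac{Y-m}\ell\Big)\Big|^2+O(e^{-cT^s})\right\}.\tag{3}$$
By Lemma 1, $H_T$ converges uniformly and in $L^2$ to
$$H(z)=\frac1{1+iz}+\int_0^\infty b(u)e^{iuz}du .$$
It remains to bound the expectation in (3) by $\pi\ell G$ times a factor arbitrarily close to one.

*Case $s<1$.* Take $b=0$. Translation invariance gives $g\le G$. The expectation is therefore at most $\ell G\|H_T\|_2^2\sim\pi\ell G$.

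*Case $s>1$.* Here $\pi\ell G=1/4$. Take $b=-(2\delta)^{-1}\mathbf 1_{(0,\delta)}$. For real $z$,
$$\left|\frac1{1+iz}-\frac12\right|=\frac12 .$$
For $|z|\le\delta^{-1/2}$, the integral in $H$ is within $\sqrt\delta$ of $-1/2$. For other $z$, it has modulus at most $1/2$, while $|1+iz|^{-1}\le\sqrt\delta$. Thus $\|H\|_\infty\le1/2+\sqrt\delta$. Choosing $\delta$ small proves the second-moment bound and the bound on $\|\psi_T\|_\infty$.

*Case $s=1$.* Here $\ell=\beta$. The set $\mathcal W=\{g(\beta\,\cdot):f\in\mathcal A\}$ is convex, translation invariant and uniformly bounded. It contains some $w_0\ge cP$. It suffices to make $\sup_{w\in\mathcal W}\int|H|^2w$ at most $\pi G$ plus an arbitrarily small amount.

Let $J(w)=\int P\log(w+\delta^2)$. We have $w+\delta^2\le(w+\delta w_0)(1+\delta/w_0)$ and $(w+\delta w_0)/(1+\delta)\in\mathcal W$. Therefore
$$\sup_{\mathcal W}e^{J}\le(1+\delta)\,G\,\mathsf G(1+\delta/w_0).\tag{4}$$
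The right side tends to $G$ as $\delta\to0$.

Fix $\delta$, and choose $w_*\in\mathcal W$ with $J(w_*)\ge\sup_{\mathcal W}J-\lambda^2$. For $w\in\mathcal W$, the function $x=(w-w_*)/(w_*+\delta^2)$ satisfies $|x|\le C_\delta$. For small $\lambda>0$,
$$\lambda^2\ge J(w_*+\lambda(w-w_*))-J(w_*)\ge\lambda\int Px-\lambda^2C_\delta^2 .$$
It follows that $\int Pw/(w_*+\delta^2)\le1+\lambda(1+C_\delta^2)$. Lemma 3(b), applied to $w_*+\delta^2$, now gives $H$ with
$$\sup_{w\in\mathcal W}\int|H|^2w\le\pi e^{J(w_*)}\{1+\lambda(1+C_\delta^2)\}.$$
Use (4), taking first $\delta$ and then $\lambda$ small. Since $\mathcal W$ is uniformly bounded, we may replace the $H^2$ part of $H$ by an $L^2$-close element of $\mathcal H$. ∎

**Proposition 5.** For every $\varepsilon>0$ there are $\delta_0>0$ and, for large $T$, densities $f_T$ and real functions $h_T$ such that:

1. $\|f_T\|_a\le\sqrt L-\delta_0$. If $s>1$, then $f_T$ also belongs to any given class $\mathcal A'$ for large $T$.
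2. $h_T(0)=1$, $\int h_T=0$, $|h_T|\le T^Cf_T$ and $\|h_T\|_a^2\le C\ell a(T)^2$.
3. $I_T:=\int(h_T*k)^2/(f_T*k)\le(1+\varepsilon)/V(T)$.

*Proof.* We first construct $f_T$.

- If $s\le1$, choose $f\in\mathcal A$ nearly attaining the supremum that defines $G$. Put $f^0=(1-\delta)f+\delta p$, $f_T=f^0(\cdot-m)$ and $d_T=1$.
- If $s>1$, put $f_T=\ell^{-1}P_\delta((\cdot-m)/\ell)$ and $d_T=1/\ell$.

Property 1 holds in both cases, and $f_T\ge T^{-C}P$.

Let $w_T(z)=(f_T*k)(m+\ell z)/d_T$. Then $w_T\ge cP$, and $w_T$ converges pointwise to
$$w(z)=\begin{cases}(f^0*k)(0),&s<1,\\ (f^0*k)(\beta z),&s=1,\\ P_\delta(z),&s>1.\end{cases}$$
In the last case this follows from $w_T(z)=EP_\delta(z-\xi/\ell)$. The ratio $G/(d_T\mathsf G(w))$ does not depend on $T$. By (1), or by $f^0\ge(1-\delta)f$, it can be made arbitrarily close to one.

Take $Q$ from Lemma 3(a), with tolerance $\varepsilon'$, and let $b$ represent it. Define a real function $h$ by
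$$\hat h(t)=\pi\ell\,b(\ell(T-t))\,e^{i(t-T)m}\frac{\phi(T)}{\phi(t)}\quad(t\ge0),\qquad \hat h(-t)=\overline{\hat h(t)} .$$
For large $T$, its positive frequencies lie in $[T-C/\ell,T]\subset[T/2,T]$. Hence $\int h=0$. Lemma 1 gives $\|h\|_a^2\le C\ell a(T)^2$ and
$$h(0)=\operatorname{Re}\int b(u)\rho_T(-u)\,du\to Q(i)=1 .$$
The derivative bounds in (N) give
$$(1+x^2)|h(x)|\le\|\hat h\|_1+\|\hat h''\|_1\le T^C.$$
So $h_T=h/h(0)$ has property 2.

Fourier inversion gives $(h*k)(y)=\operatorname{Re}[\phi(T)e^{-iTy}Q((y-m)/\ell)]$. Since $T\ell\to\infty$, Lemma 2 yields
$$I_T\sim\frac{\ell|\phi(T)|^2}{2d_T}\int\frac{|Q|^2}w\le\frac{1+\varepsilon'}{U(T)\,d_T\mathsf G(w)} .$$
This proves property 3. ∎

## 5. Proof of Theorem 1

Suppose that $T\to\infty$ and that $\Delta>0$ satisfies
$$\Delta T^C\to0\ \text{ for every }C,\qquad \Delta\|h_T\|_a\le\delta_0 .\tag{5}$$
For $|\theta|\le\Delta$, the function $f_T+\theta h_T$ then belongs to $\mathcal A$ and is at least $(1-o(1))f_T$. The Fisher information of this family is thus at most $(1+o(1))I_T$. Van Trees, with prior $\Delta^{-1}\cos^2(\pi\theta/(2\Delta))$ on $[-\Delta,\Delta]$, gives
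$$R_n\ge\left\{(1+\varepsilon+o(1))\frac n{V(T)}+\frac{\pi^2}{\Delta^2}\right\}^{-1}.\tag{6}$$
For every large $T$, Proposition 4 gives
$$R_n\le(1+\varepsilon)V(T)/n+CB(T).\tag{7}$$

**(a)** Define $T^\pm$ by
$$2\alpha(T^\pm)^r+2\beta(T^\pm)^s=\log n\pm(\log\log n)^2 .$$
Since $r>s$, we have $(T^\pm)^s-T_n^s=O(T_n^{s-r}(\log\log n)^2)\to0$. Therefore
$$V(T^\pm)\sim V(T_n)=n^{o(1)},\qquad \frac{nB(T^\pm)}{V(T^\pm)}=(\log n)^{O(1)}e^{\mp(\log\log n)^2}.\tag{8}$$
Use (7) at $T^+$. Use (6) at $T^-$, with $\Delta^2=(\log n)V(T^-)/n$, which satisfies (5) by (8). Then let $\varepsilon\to0$.

**(b)** For large real $N$, let $S_N$ be the largest solution of $V(S)=NB(S)$. Then $S_N^s\sim\log N/(2\alpha+2\beta)$. The exponential factors cancel in $V^\kappa B^{1-\kappa}$, so
$$B(S_N)=N^{-\kappa}V(S_N)^\kappa B(S_N)^{1-\kappa}\asymp N^{-\kappa}S_N^{\zeta}\asymp\Gamma_N .\tag{9}$$
Use (6) and (7) at $T=S_n$. Here $\|h_T\|_a^2\le C/B(T)$, so (5) holds with $\Delta^2=cB(T)$ for small $c$.

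**(c)** For $b=0$ we have $\|H\|_\infty=H(0)=1$. By (3), the bias bound and (8), the cutoff $T^+$ gives maximal risk at most $(4+o(1))R_n$.

For the converse, first suppose $T\ge T^--1/\log n$. Under $f=p(\cdot-m)$, the variable $(Y-m)/\ell$ tends to zero in probability, and the mean of the estimator is bounded. By (3), its variance is $(4+o(1))V(T)/n$. This is at least $(4-o(1))R_n$, because $V$ is asymptotic to an increasing function and $V(T^--1/\log n)\sim V(T_n)$.

For smaller $T$, take $h(x)=\cos(T^-x)K(x/\log n)/K(0)$ and $\Delta$ as in (a). We have
$$\int h=0,\qquad |h|\le(\log n)^Cp,\qquad \|h\|_a^2\le C(\log n)\,a(T^-)^2.$$
Hence $p+\Delta h\in\mathcal A$ for large $n$. Since $\hat h$ vanishes on $[-T,T]$, the estimator has the same mean under $p$ and $p+\Delta h$. Its maximal risk is therefore at least $\Delta^2/4$, and $\Delta^2/R_n\to\infty$. ∎

## 6. Proof of Theorem 2

We use Pinsker's filter and a nearly Gaussian prior [10]; see [11] for density estimation without noise. Define $\tau=\tau_n\to\infty$, the filter $\lambda$, and $\Pi_n$ by
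$$\frac1{\pi n}\int_0^\tau\frac{a(t)(a(\tau)-a(t))}{|\phi(t)|^2}dt=L,\qquad \lambda=\Big(1-\frac a{a(\tau)}\Big)_+,\qquad \Pi_n=\frac1{\pi n}\int_0^\tau\frac\lambda{|\phi|^2}.\tag{10}$$
We evaluate $\Pi_n$ and then prove $R_n^{(2)}\sim\Pi_n$.

**Evaluation.** Bound the first integral in (10) from above by $\tau$ times the supremum of its integrand. Bound it from below by restricting to $\tau-t\in[\tau^{1-r},2\tau^{1-r}]$. This gives
$$c\tau^{1-r}\le n|\phi(\tau)|^2/a(\tau)^2\le C\tau .\tag{11}$$
In particular $\tau\sim T_n$.

If $r>s$, then (11) gives $T^-\le\tau\le T^+$ for large $n$. Also $a(\tau+u/\ell(\tau))/a(\tau)\to0$ for $u<0$. Lemma 1 yields $\Pi_n\sim U(\tau)/n\sim U(T_n)/n$.

If $r=s$, the same ratio tends to $e^{\alpha u/\beta}$. Applying Lemma 1 to both integrals in (10) gives
$$\Pi_n\sim\frac\alpha{\alpha+2\beta}\frac{U(\tau)}n\sim\frac L{(1-\kappa)a(\tau)^2}.$$
Multiplying the last two expressions, raised to the powers $\kappa$ and $1-\kappa$, gives the stated formula.

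**Upper bound.** The estimator with Fourier transform $\lambda\phi_n/\phi$ has risk at most
$$\frac L{a(\tau)^2}+\frac1{\pi n}\int_0^\tau\frac{\lambda^2}{|\phi|^2}=\Pi_n .$$

**Lower bound: the perturbations.** Fix $\delta\in(0,1)$ and put $D=\tau^{M+r+1}$. On $[\tau/3,2\tau]$, both $|\phi'/\phi|$ and $a'/a$ are $o(D)$. Define
$$v=\mathbf 1_{[0,1]}*K_\delta,\qquad F=(1-\delta)v+\delta P_1,\qquad f_0=D^{-1}F(\cdot/D).$$
Then $f_0$ is a density and $\|f_0\|_a\to0$.

Let $j$ index the pairs $(t_j,\chi_j)$ with $t_j\in(2\pi/D)\mathbb Z\cap[\tau/2,\tau)$ and $\chi_j\in\{0,\pi/2\}$. Put
$$e_j(x)=\sqrt{2/D}\cos(t_jx+\chi_j)\mathbf 1_{[0,D]}(x),\qquad h_j(x)=\sqrt{2/D}\cos(t_jx+\chi_j)v(x/D).$$
The $e_j$ are orthonormal. All limits below are uniform in $j$.

By the Riemann–Lebesgue lemma, $\langle h_j,e_j\rangle\to d_\delta:=\int_0^1v$. The spectrum of $h_j$ lies within $1/(\delta D)$ of $\pm t_j$. Therefore
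$$\int h_j=0,\qquad \|h_j\|_2^2=\int v^2\le1,\qquad \|h_j\|_a^2\le(1+o(1))a(t_j)^2 .$$
For the same reason, each $h_j$ is orthogonal to all but boundedly many others, for both $\|\cdot\|_2$ and $\|\cdot\|_a$.

We have
$$(h_j*k)(y)=\sqrt{2/D}\operatorname{Re}\big[e^{-i(t_jy+\chi_j)}\phi(t_j)v_j(y/D)\big],\qquad \hat v_j(u)=\hat v(u)\frac{\phi(t_j+u/D)}{\phi(t_j)} .$$
Here $\hat v_j\to\hat v$ in $C^1$, with a fixed compact support. Hence $v_j\to v$ in $L^2(dz/P)$. Moreover, $D(f_0*k)(Dz)=EF(z-\xi/D)$ is at least $cP(z)$ and tends to $F(z)$. Lemma 2 gives
$$\int\frac{(h_j*k)^2}{f_0*k}\sim D|\phi(t_j)|^2\int\frac{v^2}F\le\frac{D|\phi(t_j)|^2}{1-\delta}.\tag{12}$$

**Lower bound: the prior.** Put $\lambda_j=\lambda(t_j)$ and
$$N_j=\frac1{nD|\phi(t_j)|^2},\qquad \sigma_j^2=N_j\frac{(1-\delta)\lambda_j}{1-(1-\delta)\lambda_j}.$$
Over one grid cell, $a$ and $|\phi|$ vary by a factor $1+o(1)$, and $\lambda$ is monotone. By Lemma 1, frequencies below $2\tau/3$ contribute $o(\Pi_n)$ to $\Pi_n$. Comparing sums with the integrals in (10) therefore gives
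$$\sum\lambda_jN_j\sim\Pi_n,\qquad \sum\sigma_j^2\le C\Pi_n,\qquad \sum\sigma_j^2a(t_j)^2\le(1-\delta+o(1))L .\tag{13}$$
By (11) and $\sigma_j^2\le N_j/\delta$,
$$\max_j\sigma_j^2a(t_j)^2\le C\tau^{r-1}/D\to0 .\tag{14}$$

Let the $Z_j$ be i.i.d. with a smooth, symmetric, compactly supported density, variance at most $1$, and Fisher information at most $1+\delta$. A smoothly truncated normal law will do. Set $\theta_j=\sigma_jZ_j$ and $f_\theta=f_0+\sum\theta_jh_j$.

There are $\tau^{O(1)}$ indices, and $\sigma_j\le C/a(\tau/2)$ by (14). Hence
$$|f_\theta-f_0|\le C\sqrt D\Big(\sum\sigma_j\Big)f_0=o(1)f_0,$$
so every $f_\theta$ is a density.

The bounded overlap of the spectra and (13) give $\|f_\theta-f_0\|_2^2\le C\Pi_n$ for all $\theta$ in the support of the prior. The variable $\|f_\theta-f_0\|_a^2$ has mean at most $(1-\delta+o(1))L$. By bounded overlap, its variance is at most $C\sum\sigma_j^4a(t_j)^4$, which tends to zero by (13) and (14). So $f_\theta\in\mathcal A$ with prior probability tending to one.

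Project any estimator onto the $L^2$ ball with centre $f_0$ and radius $\sqrt{C\Pi_n}$. This does not increase its loss at any $f_\theta$, and the new loss is at most $4C\Pi_n$. Thus $R_n^{(2)}$ is at least the Bayes risk minus $o(\Pi_n)$.

Apply Bessel's inequality with the $e_j$. Then apply van Trees to each target $\langle f_\theta,e_j\rangle$, conditionally on the coordinates other than $\theta_j$. By (12) and (13),
$$R_n^{(2)}+o(\Pi_n)\ge(1-\delta)(d_\delta^2-o(1))\sum_j\frac1{N_j^{-1}+\sigma_j^{-2}}\sim(1-\delta)^2d_\delta^2\,\Pi_n .$$
Finally, $d_\delta\to1$ as $\delta\to0$. ∎

## 7. Proof of Theorem 3

Both parts follow the general scheme of Lepski [12]. Propositions 4 and 5 supply the constants.

**(a)** Take $b$ from Proposition 4. Let $t_j=j^{1/(2s)}$ for $j_0\le j\le(\log n)^3$. The fixed index $j_0$ is large enough for the second-moment and supremum bounds of that proposition to hold; it depends only on $k$ and $\varepsilon$. Put
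$$\sigma_j^2=(1+\varepsilon)V(t_j)/n,\qquad x_j=2\sqrt{\beta t_j^s}+1,\qquad \mathcal I_j=[\tilde\theta_{t_j}-x_j\sigma_j,\ \tilde\theta_{t_j}+x_j\sigma_j].$$
Start from $0$ and project successively onto $\mathcal I_{j_0},\mathcal I_{j_0+1},\dots$. Let $\check\theta$ be the final value.

Let $W_j=\tilde\theta_{t_j}-E_f\tilde\theta_{t_j}$. Bernstein's inequality gives
$$\Pr(|W_j|>y\sigma_j)\le2\exp\{-y^2/(2+Cy/\sqrt n)\}.$$
Since $\max_jx_j^3=o(\sqrt n)$, integrating this bound gives
$$E_f(|W_j|-x_j\sigma_j)_+^2\le C\sigma_j^2e^{-x_j^2/2}\le Cn^{-1}j^Ce^{-2\sqrt\beta\,j^{1/4}}.$$
The sum of these terms over $j$ is $O(1/n)$.

The projection $\pi_{\mathcal I}$ onto an interval satisfies
$$|\pi_{\mathcal I}(x)-\theta|\le\max\{|x-\theta|,\operatorname{dist}(\theta,\mathcal I)\}.$$
After step $j$ the current value lies in $\mathcal I_j$. Hence, for every $j$,
$$|\check\theta-f(0)|\le x_j\sigma_j+|W_j|+\max_{l\ge j}|E_f\tilde\theta_{t_l}-f(0)|+\max_l(|W_l|-x_l\sigma_l)_+ .$$
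For large $j$ it follows that
$$\sup_{f\in\mathcal A}\{E_f(\check\theta-f(0))^2\}^{1/2}\le(x_j+1)\sigma_j+C\sqrt{B(t_j)}+Cn^{-1/2}.$$
Choose the first $t_j$ above $T^+$ if $r>s$, and the first above $S_{n/\log n}$ if $r=s$. This index is $O(\log^2n)$, so it lies in the grid. Since $t_{j+1}^s-t_j^s\to0$, rounding to the grid changes $V$ by a factor $1+o(1)$. The claim follows from (8), (9) and $\Gamma_{n/\log n}\asymp(\log n)^\kappa\Gamma_n$.

**(b)** Take $T=T^-$ if $r>s$, and $T=S_{n/\log n}$ if $r=s$. In both cases $T^s\sim T_n^s$. Fix $\varepsilon\in(0,1)$ and $\mu>0$ with
$$(1+2\varepsilon)\mu<4\beta(1-\eta),$$
and let $\Delta^2=\mu T^sV(T)/n$. Condition (5) holds for any such $\mu$ if $r>s$, and for small enough $\mu$ if $r=s$.

Let $\Pr_0$ and $\Pr_1$ denote the laws of the sample under $f_T\in\mathcal A'$ and $f_T+\Delta h_T\in\mathcal A$. For the given estimator $\tilde\theta$, let $\mathcal E=\{|\tilde\theta-f_T(0)|\ge\varepsilon\Delta\}$. The hypothesis and Markov's inequality give
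$$\Pr\nolimits_0(\mathcal E)\le\exp\{-(2\beta(1-\eta)-o(1))T^s\}.$$

The log-likelihood ratio is $\Lambda=\sum_i\log(1+x(Y_i))$, where $x=\Delta(h_T*k)/(f_T*k)$. Proposition 5 gives
$$\|x\|_\infty\to0,\qquad E_0x=0,\qquad nE_0x^2\le(1+\varepsilon)\mu T^s.$$
Under $\Pr_1$, therefore, $\Lambda$ has mean $(\tfrac12+o(1))nE_0x^2$ and variance $O(T^s)$. By Chebyshev's inequality,
$$\Pr\nolimits_1(\mathcal E)\le e^{(1+2\varepsilon)\mu T^s/2}\Pr\nolimits_0(\mathcal E)+o(1)\to0 .$$
The risk at $f_T+\Delta h_T$ is thus at least $(1-o(1))(1-\varepsilon)^2\Delta^2$.

If $r=s$, this is of order $R_n^*$ by (9). If $r>s$, let $\varepsilon\to0$ and $\mu\to4\beta(1-\eta)$. ∎

## 8. What remains open

For pointwise loss at $r=s$, the minimax and adaptive rates obtained here are exact, but their constants are not determined. In that case squared bias and variance have the same order, and the bounds (6) and (7) agree only up to a constant factor.
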